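\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{AssumpA}{Assumption A $(\delta)$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}

\begin{document}

\title[The conormal problem in convex domains]{The conormal problem for parabolic equations with time-measurable coefficients in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K20, 35R05, 35B65, 60J60}

\keywords{conormal derivative problem, convex domains, measurable coefficients, reflecting diffusions}

\begin{abstract}
We study the conormal derivative problem in a bounded convex domain for scalar parabolic equations whose coefficients are symmetric and depend only on time. We prove that the $L_p$-estimate of the gradient holds for all such coefficients and all $p\in(1,\infty)$ if and only if the domain is $C^1$. In every convex polytope, including the square, it fails for $p>4$ and for $p<4/3$. At any boundary point with more than one supporting hyperplane, the H\"older exponent of a solution can be arbitrarily small.
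\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the conormal derivative problem
\begin{equation}
\label{eq1.1}
\begin{aligned}
u_t&=D_i\big(a^{ij}(t)D_ju+g_i\big)+f&&\text{in }(T,0)\times\Omega,\\
0&=n_i\big(a^{ij}(t)D_ju+g_i\big)&&\text{on }(T,0)\times\partial\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\bR^d$, $d\ge2$, is a bounded convex domain with inner normal $n$. The matrix $a=(a^{ij})$ is symmetric, uniformly elliptic, and measurable in $t$.

Two principles in the $L_p$-theory of such problems are well established. One is that the coefficients need no regularity in time. The other is that, for symmetric coefficients, convexity of the domain can replace smoothness in gradient estimates. We ask whether they can be combined. The answer is negative in every convex domain that is not already $C^1$. The main points are the following.
\begin{itemize}
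\item A single boundary point without a tangent plane is enough, however small the angle between the supporting hyperplanes is.
\item The coefficients are independent of $x$ and take only five values. For each frozen value, solutions of the homogeneous problem are Lipschitz.
\item No H\"older exponent independent of the ellipticity constant survives.
\end{itemize}

The $L_p$-theory for coefficients which are measurable in $t$ and have small mean oscillation in $x$ was developed in the whole space by Krylov \cite{Kr}. For the conormal problem, Dong and Zhang \cite{DZ} proved solvability for all $p\in(1,\infty)$ in Reifenberg flat domains, even for higher-order systems. This covers $C^1$ domains but not a fixed corner.

In convex domains, Maz'ya \cite{Ma} proved that solutions of the Neumann problem for the Laplacian have bounded gradients, and Geng and Shen \cite{GS} obtained $W^1_p$-estimates for all $p$. See Wang and Yan \cite{WY} for the Neumann heat semigroup. Since linear maps preserve convexity, these results hold for every constant symmetric matrix.

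The closest earlier works with both corners and time-measurable coefficients are those of Dong and Kim \cite{DK}, on simple convex polytopes, and of Kozlov and Nazarov \cite{KN1,KN2}, on the Dirichlet and oblique derivative problems for non-divergence equations in wedges. With the Dirichlet condition, a barrier at a supporting hyperplane gives a Lipschitz bound at the boundary of a convex domain for any $a(t)$. Thus the phenomenon found here is specific to the conormal condition. We know of no earlier counterexample for \eqref{eq1.1} in a convex domain.

The construction uses almost one-dimensional diffusion. Consider the quadrant $\{x_1,x_2>0\}$ and a large number $k$. The chord in the direction $(1,-1/k)$ through the point $x/k$ has length close to $x_2$. Diffusion along these chords therefore converts a variation of $u$ along the $x_1$-axis at scale one into a variation along the $x_2$-axis at scale $1/k$. The loss in amplitude does not depend on $k$. We then exchange the axes and repeat. To control infinitely many repetitions, we show that each is a small perturbation of one compact operator on the half line, whose spectral radius is positive.

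Our tools are classical. We use the reflecting diffusions in convex sets of Tanaka \cite{Ta}, a comparison argument for reflection in an interval (compare \cite{KLRS}), and the invariant cone argument of hyperbolic dynamics.

The results are stated in Section \ref{sec2}. Section \ref{sec3} treats constant coefficients and the one-dimensional model. In Section \ref{sec4} we estimate one step of the construction. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}.

Throughout, $B_R$ is the ball of radius $R$ centered at the origin, and $N$ denotes a constant that may change from line to line. For a unit vector $e$ and $k\ge1$ we set
$$
b_k(e)=e\otimes e+k^{-4}(I-e\otimes e).
$$
For a function $v$ on a subset $G$ of a Euclidean space we use the seminorm
$$
\|v\|_G=\inf_{c\in\bR}\,\sup_{x\in G}\frac{|v(x)-c|}{1+|x|}.
$$

\section{Assumptions and main results}
\label{sec2}

\begin{AssumpA}
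The matrix $a(t)$ is real, symmetric, and measurable in $t$, and $\delta|\xi|^2\le a^{ij}(t)\xi_i\xi_j\le|\xi|^2$ for all $\xi\in\bR^d$.
\end{AssumpA}

A solution of \eqref{eq1.1} is a function $u\in C([T,0];L_2(\Omega))$ with $Du\in L_2((T,0)\times\Omega)$ such that
$$
\int_T^0\!\!\int_\Omega\big(-u\varphi_t+(a^{ij}D_ju+g_i)D_i\varphi-f\varphi\big)\,dx\,dt=0
$$
for all $\varphi\in C_0^\infty((T,0)\times\bR^d)$.

\begin{theorem}
\label{thm1}
There is an absolute constant $N_0$ with the following property. Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded convex domain which has more than one supporting hyperplane at $x_0\in\partial\Omega$. Then for every sufficiently small $\delta>0$ there exist $T\in(-1,0)$, a matrix $a(t)$ satisfying Assumption A $(\delta)$ and taking at most five values, and a bounded solution $u\in C([T,0)\times\bar\Omega)$ of \eqref{eq1.1} with $f=g=0$ such that
\begin{equation}
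\label{eq2.1}
\limsup_{t\uparrow0}\,\sup_{x\in\Omega}\frac{|u(t,x)-u(t,x_0)|}{|x-x_0|^\alpha}=\infty
\quad\text{whenever}\quad \frac{N_0}{\log(1/\delta)}<\alpha\le1.
\end{equation}
\end{theorem}

We say that $\Omega$ has property $(P_p)$ if, for every $\delta\in(0,1)$ and every $a$ satisfying Assumption A $(\delta)$, there is $N=N(a,p,\Omega)$ such that
\begin{equation}
\label{eq2.2}
\|u\|_{L_p}+\|Du\|_{L_p}\le N\|f\|_{L_p}+N\|g\|_{L_p}.
\end{equation}
Here $L_p=L_p((-1,0)\times\Omega)$, the data $f,g$ are arbitrary bounded functions, and $u$ solves \eqref{eq1.1} with $T=-1$ and $u(-1,\cdot)=0$.

\begin{theorem}
\label{thm2}
Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded convex domain.

(i) If $\Omega$ is not $C^1$, then $(P_p)$ fails for $p>d+2$ and for $1<p<\frac{d+2}{d+1}$.

(ii) If $\Omega$ is a polytope, then $(P_p)$ fails for $p>4$ and for $1<p<4/3$.

(iii) $(P_p)$ holds for all $p\in(1,\infty)$ if and only if $\Omega$ is $C^1$.
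\end{theorem}

\begin{remark}
The ``if'' part of (iii) is due to Dong and Zhang \cite{DZ}. We do not determine the exact set of $p$ for which $(P_p)$ holds in a given non-smooth domain. In particular, for the square the exponents $p\in[4/3,4]\setminus\{2\}$ are not decided here.
\end{remark}

\section{Equations with constant coefficients}
\label{sec3}

\subsection{Reflecting diffusions}

Let $\cD$ be a bounded convex domain and let $b$ be a constant symmetric matrix with $0<b\le I$. Denote by $P^b_t$ the semigroup of $D_i(b^{ij}D_j)$ in $\cD$ with the conormal condition. Let $W$ be a standard Brownian motion in $\bR^d$. By \cite{Ta} and a linear change of variables, for every $x\in\bar\cD$ there is a unique continuous $\bar\cD$-valued solution of
\begin{equation}
\label{eq3.1}
X_t=x+\sqrt2\,b^{1/2}W_t+\int_0^tb\,n_s\,dL_s.
\end{equation}
Here $L$ is continuous and nondecreasing, it increases only when $X_s\in\partial\cD$, and $n_s$ is then the inner unit normal of a supporting hyperplane at $X_s$. By Bass and Hsu \cite{BH}, $P^b_tv(x)=\bE v(X_t)$.

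Convexity gives $n_s\cdot(X_s-x)\le0$. Hence, by It\^o's formula, $|b^{-1/2}(X_t-x)|^2-2d\,t$ is a supermartingale. Consequently
\begin{equation}
\label{eq3.2}
\bE|X_t-x|^2\le2d\,t,\qquad
\bP\Big(\sup_{t\le1}|b^{-1/2}(X_t-x)|\ge\lambda\Big)\le\frac{2d}{\lambda^2}.
\end{equation}
These bounds do not depend on $\cD$ or on the smallest eigenvalue of $b$.

Let $w$ be a one-dimensional standard Brownian motion. For $y\in(0,\infty]$, let $Y^y$ be the Skorokhod reflection of $\sqrt2\,w$ in $[0,y]$, starting from $0$. Thus $Y^y-\sqrt2\,w$ is nondecreasing while $Y^y<y$ and nonincreasing while $Y^y>0$. We set $Y^0=0$. Then
\begin{equation}
\label{eq3.3}
0\le Y^{y'}_t-Y^y_t\le y'-y\quad\text{for }y<y'.
\end{equation}
Indeed, the difference starts at $0$. It is nondecreasing while it is negative, and nonincreasing while it exceeds $y'-y$. Recall also that $Y^\infty_1$ has the law of $\sqrt2\,|w_1|$.

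The next lemma says that a strongly anisotropic diffusion follows a chord.

\begin{lemma}
\label{lem3.1}
Let $b=b_k(e)$, $x\in\bar\cD$, $y\in[0,\infty]$, and $\eta\in(0,1)$. Suppose that for every $z\perp e$ with $|z|\le k^{-3/2}$,
\begin{align}
\label{eq3.4}
x+z+se\in\bar\cD\quad&\Longrightarrow\quad-\eta\le s\le y+\eta,\\
\label{eq3.5}
\eta\le s\le\min\{y-\eta,k^{1/2}\}\quad&\Longrightarrow\quad x+z+se\in\cD.
\end{align}
Let $Y^y$ be driven by $w=e\cdot W$. Then, with probability at least $1-2d/k$,
$$
X_1=x+z+se,\qquad|z|\le k^{-3/2},\qquad|s-Y^y_1|\le3\eta.
$$
\end{lemma}

\begin{proof}
Write $X_t=x+z_t+s_te$ with $z_t\perp e$. By \eqref{eq3.2} with $\lambda=k^{1/2}$, outside an event of probability $2d/k$ we have $|z_t|\le k^{-3/2}$ and $|s_t|\le k^{1/2}$ for all $t\le1$. We assume these bounds. If $y\le2\eta$, the claim follows from \eqref{eq3.4}.

Let $y>2\eta$. Since $be=e$,
$$
s_t-\sqrt2\,w_t=\int_0^te\cdot n_r\,dL_r.
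$$
By \eqref{eq3.5} the point $x+z_t+\eta e$ lies in $\cD$. So $(\eta-s_t)\,e\cdot n_t>0$ when $X_t\in\partial\cD$. Moreover, $X_t\notin\partial\cD$ when $\eta\le s_t\le y-\eta$. Hence $s_t-\sqrt2\,w_t$ is nonincreasing while $s_t>\eta$, and nondecreasing while $s_t<y-\eta$.

If $s_t-Y^y_t>\eta$, then $s_t>\eta$ and, by \eqref{eq3.4}, $Y^y_t<y$. Thus $s_t-Y^y_t$ is nonincreasing at such times. If $s_t-Y^y_t<-\eta$, then $s_t<y-\eta$ and $Y^y_t>0$, so the difference is nondecreasing. Since it starts at $0$, we get $|s_t-Y^y_t|\le\eta$.
\end{proof}

\subsection{The model operator}

Let $\cX$ be the Banach space of continuous functions $h$ on $[0,\infty)$, modulo constants, with finite norm $\|h\|=\|h\|_{[0,\infty)}$. We also write
$$
[h]=\operatorname{osc}h+\operatorname{Lip}h.
$$
Let $Z$ be independent of $w$ and distributed as $Y_1^\infty$. Define
$$
Sh(y)=\bE\,h(Y^y_1+Z),\qquad y\ge0.
$$
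Since $S1=1$, this operator is well defined modulo constants.

\begin{lemma}
\label{lem3.2}
We have $[Sh]\le N\|h\|$. The operator $S$ is compact on $\cX$, and its spectral radius is positive.
\end{lemma}

\begin{proof}
Suppose that $|h(\sigma)|\le1+\sigma$, and set $\hat h(\sigma)=\bE h(\sigma+Z)$. Differentiating the density of $Z$, we get $|\hat h(\sigma)|+|\hat h'(\sigma)|\le N(1+\sigma)$. Now $Sh(y)=\bE\hat h(Y^y_1)$ and $Y^y_1\le Y^\infty_1$. Together with \eqref{eq3.3}, this shows that $|Sh|+\operatorname{Lip}Sh\le N$. Compactness follows from the Arzel\`a--Ascoli theorem, because the weight $1+y$ tends to infinity.

By \eqref{eq3.3}, $S$ maps nondecreasing functions to nondecreasing functions. For such $h$,
$$
Sh(2)-Sh(1)=\int_0^\infty\bP\big(Y^1_1+Z<\sigma\le Y^2_1+Z\big)\,dh(\sigma).
$$
The event $E=\{Y^1_1<1/2,\ Y^2_1>1\}$ has positive probability. Indeed, a driving path which rises monotonically to $2$ and then falls by $3/4$ gives the values $1/4$ and $5/4$, and reflection is continuous in the uniform norm. For $\sigma\in[1,2]$, the integrand is at least
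$$
\bP(E)\,\bP(\sigma-1\le Z\le\sigma-1/2)\ge\rho
$$
with an absolute constant $\rho>0$. Hence $S^jh(2)-S^jh(1)\ge\rho^j\big(h(2)-h(1)\big)$. Taking $h(y)=y$, we see that the spectral radius is at least $\rho$.
\end{proof}

Fix once and for all a number $\theta\in(0,1)$ which is less than the spectral radius of $S$ and is not the modulus of an eigenvalue. The Riesz decomposition gives invariant subspaces with $\cX=\cX^+\oplus\cX^-$, where $\cX^+=S\cX^+\ne\{0\}$. It also gives numbers $\theta_-<\theta<\theta_+$ and an equivalent norm $|\cdot|_*$ such that
\begin{equation}
\label{eq3.6}
|Sh|_*\ge\theta_+|h|_*\ \text{ on }\cX^+,\qquad|Sh|_*\le\theta_-|h|_*\ \text{ on }\cX^-.
\end{equation}
We write $h=h^++h^-$ accordingly.

\section{Oscillation estimates}
\label{sec4}

In this section and the next, $\Omega$ is as in Theorem \ref{thm1} and $x_0=0$. As $r\downarrow0$, the domains $r^{-1}\Omega$ increase to an open convex cone $\cC$, which is not a half space. The constants $N$ depend only on $\cC$ and the vectors fixed below.

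\subsection{Choice of the coefficients}

\begin{lemma}
\label{lem4.1}
There are unit vectors $\omega_0,\omega_1\in\partial\cC$ and linear functions $\ell_0,\ell_1$, positive on $\cC$, such that $\{\ell_i=0\}$ is the only supporting hyperplane of $\cC$ at $\omega_i$ and
$$
\ell_0(\omega_1)=\ell_1(\omega_0)=1.
$$
\end{lemma}

\begin{proof}
A closed convex set with nonempty interior is the intersection of its supporting half spaces at the points where the supporting hyperplane is unique \cite[Theorem 18.8]{Ro}. Since $\cC$ is not a half space, there are two such points $\omega_0,\omega_1$ with different hyperplanes. These hyperplanes pass through the origin. The points are nonzero, because the hyperplane at the origin is not unique.

If $\ell_0(\omega_1)=0$, then $\{\ell_0=0\}$ would also support $\cC$ at $\omega_1$, which is impossible. Hence $\ell_0(\omega_1)>0$, and likewise $\ell_1(\omega_0)>0$. It remains to normalize.
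\end{proof}

We extend $\omega_j$ and $\ell_j$ to all integers $j$ with period $2$, and we fix $\xi\in\cC$. For large $k$, let $e_j$ and $\tilde e_j$ be the unit vectors in the directions
$$
\omega_j-k^{-1}\omega_{j+1}\quad\text{and}\quad\omega_j+k^{-1/2}\xi,
$$
respectively.

Let $\tau\in(0,1)$ and $\cD=r^{-1}\Omega$, and let $\Pi$ be the nearest point projection onto $\bar\cD$. For $v\in C(\bar\cD)$ define
\begin{align*}
T_jv(x)&=\big(P_1^{b_k(e_j)}P_1^{b_k(\tilde e_j)}P^I_\tau v\big)(x/k),&&x\in k\bar\cD,\\
H_jv(\sigma)&=(P^I_\tau v)\big(\Pi(\sigma\omega_j)\big),&&\sigma\ge0,
\end{align*}
where the semigroups act in $\cD$. Thus $T_j$ is an evolution for time $2+\tau$ followed by a dilation, and $H_j$ records a smoothed version of $v$ along the ray through $\omega_j$. Both operators preserve constants. Since $|\Pi(\sigma\omega_j)|\le\sigma$, \eqref{eq3.2} gives
\begin{equation}
\label{eq4.1}
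\|H_jv\|\le N\|v\|_\cD.
\end{equation}

\subsection{One step of the evolution}

\begin{proposition}
\label{prop4.2}
Let $\varepsilon,\tau\in(0,1)$. There is $k_0$, and for each $k\ge k_0$ there is $r_*>0$, such that for $r\le r_*$, all $j$, and all $v\in C(\bar\cD)$,
$$
\|T_jv-(SH_jv)\circ\ell_j\|_{k\cD}\le\varepsilon\|v\|_\cD.
$$
\end{proposition}

\begin{proof}
By symmetry we take $j=0$. We may assume that $|v(x)|\le1+|x|$. Set $\phi=P^I_\tau v$. By \eqref{eq3.2} and Lemma \ref{lem3.2},
$$
|\phi(x)|\le N(1+|x|),\qquad|T_0v(x)|\le N(1+|x|/k),\qquad|SH_0v|\le N.
$$
For $|x|\ge R$, it follows that
$$
|T_0v(x)-SH_0v(\ell_0(x))|\le N(R^{-1}+k^{-1})(1+|x|).
$$
Fix $R\ge1$ so large that $N/R\le\varepsilon/2$. It remains to consider $x\in k\bar\cD$ with $|x|\le R$. Put $y=\ell_0(x)$, and let $\eta\in(0,1)$. Below, $k$ is large depending on $R$ and $\eta$, and $r$ is small depending also on $k$.

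{\em Step 1: the direction $e_0$.} We check the hypotheses of Lemma \ref{lem3.1} with the starting point $x/k$ and the number $y$. Let $|z|\le k^{-3/2}$, and write $s=c_k\sigma$, where $c_k=|\omega_0-k^{-1}\omega_1|\to1$. Then
\begin{equation}
\label{eq4.2}
x/k+z+se_0=\sigma\omega_0+k^{-1}(x+kz-\sigma\omega_1).
\end{equation}
If this point lies in $\bar\cD\subset\bar\cC$, then applying $\ell_0$ and $\ell_1$ gives
$$
-NR/k\le\sigma\le y+Nk^{-1/2}.
$$
This proves \eqref{eq3.4}.

Now let $\eta\le s\le y-\eta$. For large $k$, the vector $\sigma^{-1}(x+kz-\sigma\omega_1)$ lies in a compact subset of $\{\ell_0>0\}$ which depends only on $R$ and $\eta$. Since the supporting hyperplane at $\omega_0$ is unique, the open sets $k(\cC-\omega_0)$ increase to $\{\ell_0>0\}$. Thus, for each sufficiently large $k$, the points \eqref{eq4.2} lie in a compact subset of $\cC$. This subset is contained in $\cD$ for small $r$, which proves \eqref{eq3.5}.

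Let $X'$ be the position at time one of the diffusion with matrix $b_k(e_0)$ started at $x/k$. By Lemma \ref{lem3.1} and \eqref{eq4.2}, with probability at least $1-2d/k$,
\begin{equation}
\label{eq4.3}
|X'-Y^y_1\omega_0|\le4\eta,\qquad|X'|\le NR,\qquad\ell_0(X')\le NR/k.
\end{equation}

{\em Step 2: the direction $\tilde e_0$.} We apply Lemma \ref{lem3.1} with $\infty$ in place of $y$, starting from any $x'\in\bar\cD$ that satisfies the last two bounds in \eqref{eq4.3}. Since $\ell_0(\tilde e_0)\ge N^{-1}k^{-1/2}$, the inclusion $x'+z+s\tilde e_0\in\bar\cC$ forces $s\ge-NRk^{-1/2}$. This gives \eqref{eq3.4}.

For $\eta\le s\le k^{1/2}$ we can write
$$
x'+z+s\tilde e_0=(x'+\sigma\omega_0)+\sigma k^{-1/2}\big(\xi+\sigma^{-1}k^{1/2}z\big),\qquad\sigma\ge\eta/2.
$$
The first term is in $\bar\cC$. The second is in $\cC$ for large $k$, because $|k^{1/2}z|\le1/k$. These points again lie in a compact subset of $\cC$ independent of $r$. So \eqref{eq3.5} holds for small $r$.

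Let $X''$ be the position reached from $X'$ after time one by the diffusion with matrix $b_k(\tilde e_0)$, driven by an independent Brownian motion. We conclude that, for large $k$ and small $r$,
\begin{equation}
\label{eq4.4}
\bP\big(|X''-(Y^y_1+Z)\omega_0|>8\eta\big)\le\eta,
\end{equation}
where $Z$ is as in the definition of $S$.

{\em Step 3.} We have
$$
T_0v(x)-SH_0v(y)=\bE\Big[\phi(X'')-\phi\big(\Pi((Y^y_1+Z)\omega_0)\big)\Big].
$$
The domains $r^{-1}\Omega$, $r\le1$, are uniformly Lipschitz at unit scale. By the De Giorgi--Nash estimate up to a conormal boundary \cite[Chapter VI]{Li}, $\phi$ has on each set $\bar\cD\cap B_M$ a modulus of continuity independent of $v$ and $r$.

By \eqref{eq3.2}, both arguments of $\phi$ have second moments bounded by $NR^2$. Hence the event on which either argument lies outside $B_M$ contributes at most $NR^2/M$. Finally, $\Pi$ is a contraction which fixes $X''$. We choose $M$ large and then $\eta$ small. By \eqref{eq4.4}, the expectation is at most $\varepsilon$ in absolute value.
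\end{proof}

The output of one step is a suitable input for the next.

\begin{lemma}
\label{lem4.3}
For $\varepsilon\in(0,1)$ and $\tau=\varepsilon^2$, there is $r_*>0$ such that for $r\le r_*$, all $j$, and all bounded Lipschitz $h$,
$$
\|H_j(h\circ\ell_{j-1})-h\|\le N\varepsilon[h].
$$
\end{lemma}

\begin{proof}
The difference is bounded pointwise by $[h]$, which suffices for $\sigma\ge1/\varepsilon$. For small $r$ and $\sigma\le1/\varepsilon$, we have $|\Pi(\sigma\omega_j)-\sigma\omega_j|\le\varepsilon$. Since $\ell_{j-1}(\sigma\omega_j)=\sigma$, \eqref{eq3.2} bounds the difference there by $N(\sqrt\tau+\varepsilon)\operatorname{Lip}h$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec5}

Let $\varepsilon\in(0,1)$ be a number to be chosen independently of $\delta$. Set $\tau=\varepsilon^2$ and $k=\delta^{-1/4}$, where $\delta$ is so small that $k\ge\max\{k_0,2\}$. Take $r_0<1/4$ so small that Proposition \ref{prop4.2} and Lemma \ref{lem4.3} apply for all $r\le r_0$. Define
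$$
r_j=k^{-j}r_0,\qquad\cD_j=r_j^{-1}\Omega,\qquad t_j=-(2+\tau)\sum_{i\ge j}r_i^2,\qquad T=t_0\in(-1,0).
$$

Divide $[t_j,t_{j+1})$ into three consecutive intervals of lengths $\tau r_j^2$, $r_j^2$, and $r_j^2$. On them let $a(t)$ be equal to
$$
I,\qquad b_k(\tilde e_j),\qquad b_k(e_j),
$$
respectively. Then $a$ takes at most five values and satisfies Assumption A $(\delta)$.

Fix a nonzero $h_0\in\cX^+$. It is bounded and Lipschitz, because it belongs to the range of $S$. Let $u$ be the solution of \eqref{eq1.1} with $f=g=0$ and
$$
u(T,x)=h_0\big(\ell_{-1}(x/r_0)\big).
$$
By the maximum principle $u$ is bounded, and it is continuous on $[T,0)\times\bar\Omega$. The functions $v_j(x)=u(t_j,r_jx)$ satisfy $v_{j+1}=T_jv_j$, where $T_j$ and $H_j$ are taken in $\cD_j$. Put
$$
h_{j+1}=SH_jv_j,\qquad m_j=\|v_j\|_{\cD_j}\quad(j\ge0),\qquad m_{-1}=[h_0].
$$

By Proposition \ref{prop4.2}, Lemma \ref{lem3.2}, and \eqref{eq4.1}, for all $j\ge0$,
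\begin{equation}
\label{eq5.1}
\|v_j-h_j\circ\ell_{j-1}\|_{\cD_j}\le\varepsilon m_{j-1},\qquad[h_j]\le Nm_{j-1}.
\end{equation}
Hence, by \eqref{eq4.1} and Lemma \ref{lem4.3}, $\|H_jv_j-h_j\|\le N\varepsilon m_{j-1}$. We obtain
\begin{align}
\label{eq5.2}
|h_{j+1}^\pm-Sh_j^\pm|_*&\le N_1\varepsilon m_{j-1},\\
\label{eq5.3}
m_j&\le N_1\big(|h_j^+|_*+|h_j^-|_*\big)+\varepsilon m_{j-1},
\end{align}
where $N_1$ is independent of $\varepsilon$, $k$, $r_0$, and $j$.

Set $K=\max\{m_{-1}/|h_0|_*,\,3N_1/\theta\}$, and fix $\varepsilon$ so that
$$
N_1\varepsilon K\le\min\{\theta_+-\theta,\ \theta-\theta_-\},\qquad\varepsilon K\le N_1.
$$
We claim that for every $j\ge0$,
\begin{equation}
\label{eq5.4}
|h_j^-|_*\le|h_j^+|_*,\qquad m_{j-1}\le K|h_j^+|_*.
\end{equation}
This holds for $j=0$. If it holds for $j$, then \eqref{eq3.6} and \eqref{eq5.2} give
$$
|h_{j+1}^+|_*\ge\theta|h_j^+|_*\ge|h_{j+1}^-|_*.
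$$
By \eqref{eq5.3} we also have $m_j\le3N_1|h_j^+|_*\le K|h_{j+1}^+|_*$. This proves \eqref{eq5.4}, and with it $|h_j^+|_*\ge\theta^j|h_0|_*$. The second inequality in \eqref{eq5.1} now yields $m_j\ge c\,\theta^j$ for some $c>0$ independent of $j$.

For $\alpha\in(0,1]$ we have $|x|^\alpha\le1+|x|$. Therefore
$$
\sup_{x\in\Omega}\frac{|u(t_j,x)-u(t_j,0)|}{|x|^\alpha}\ge r_j^{-\alpha}m_j\ge c\,r_0^{-\alpha}(\theta k^\alpha)^j.
$$
The right-hand side tends to infinity if $\alpha>\log(1/\theta)/\log k$. Since $\delta=k^{-4}$, this is \eqref{eq2.1} with the absolute constant $N_0=4\log(1/\theta)$. \qed

\section{Proof of Theorem \ref{thm2}}
\label{sec6}

We need a standard Morrey-type embedding for solutions.

\begin{lemma}
\label{lem6.1}
Let $u$ be a bounded solution of \eqref{eq1.1} with $f=g=0$. If $Du\in L_p((T,0)\times\Omega)$ for some $p>d+2$, then $u(t,\cdot)$ is bounded in $C^{1-(d+2)/p}(\bar\Omega)$, uniformly for $t\in(T/2,0)$.
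\end{lemma}

\begin{proof}
Let $Q=(t-r^2,t)\times\big(\Omega\cap(x+B_r)\big)$, where $x\in\bar\Omega$, $t\in(T/2,0]$, and $r$ is small. The cross section of $Q$ is convex and contains a ball of radius comparable to $r$. Take a smooth $\psi\ge0$ supported in this ball, with $\int\psi=1$ and $\psi+r|D\psi|\le Nr^{-d}$. The equation gives
$$
\frac d{dt}\int u\psi\,dx=-\int a^{ij}D_juD_i\psi\,dx.
$$
Combining this with the Poincar\'e inequality on the cross section, we obtain
$$
\big(|u-(u)_Q|\big)_Q\le Nr\,(|Du|)_Q\le Nr^{1-(d+2)/p}\|Du\|_{L_p},
$$
where $(\cdot)_Q$ denotes the average over $Q$. The lemma follows from Campanato's characterization of H\"older spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assumption A $(\delta)$ is invariant under time reversal. Testing the equation with the solution of the adjoint problem shows that $(P_p)$ is equivalent to $(P_{p/(p-1)})$. So it suffices to consider $p\ge2$.

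(i) A convex domain with a unique supporting hyperplane at every boundary point is $C^1$. Thus Theorem \ref{thm1} applies at some $x_0\in\partial\Omega$. Given $p>d+2$, choose $\delta$ so small that
$$
N_0/\log(1/\delta)<1-(d+2)/p,
$$
and let $T$, $a$, and $u$ be as in that theorem. By Lemma \ref{lem6.1}, $Du\notin L_p((T/2,0)\times\Omega)$.

Set $a=I$ for $t<T$. Take a smooth function $\chi(t)$ which vanishes for $t\le3T/4$ and equals one for $t\ge T/2$. Then $\chi u$ solves \eqref{eq1.1} on $(-1,0)$ with zero initial value, $g=0$, and the bounded right-hand side $f=\chi'u$. Hence \eqref{eq2.2} fails.

(ii) By (i) we may assume that $d\ge3$. Place the origin at a relative interior point of a $(d-2)$-dimensional face. After a rotation, $\Omega$ coincides near the origin with $\Sigma\times\bR^{d-2}$, where $\Sigma$ is a planar sector of angle less than $\pi$. Write $x=(x',x'')$ accordingly.

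Let $p>4$. Apply Theorem \ref{thm1} to a triangle which coincides with $\Sigma$ near its vertex, with $N_0/\log(1/\delta)<1-4/p$. We obtain a $2\times2$ matrix $a'(t)$ and a bounded solution $u(t,x')$. Set $a'=I$ for $t<T$.

Let $\zeta(x')$ and $\psi(x'')$ be cutoff functions with small supports, equal to one near the origin, and let $\chi$ be as above. Then $U=\chi\zeta\psi u$ solves \eqref{eq1.1} in $(-1,0)\times\Omega$ with $a=a'\oplus I$ and
$$
g=(-\chi\psi u\,a'D\zeta,\,0),\qquad f=\chi'\zeta\psi u-\chi\psi\,a'Du\cdot D\zeta-\chi\zeta u\,\Delta\psi.
$$

Near the support of $D\zeta$ the boundary of $\Sigma$ is flat. The interior and half-space $L_p$-estimates for time-measurable coefficients \cite{Kr,DZ}, with the usual localization and bootstrap, give $Du\in L_p$ on the support of $\chi D\zeta$. Hence $f,g\in L_p$.

Suppose that $(P_p)$ holds. Approximating $f$ in $L_p$ by bounded functions and using the energy estimate, we get $DU\in L_p$. Then $Du$ belongs to $L_p$ near the vertex for $t>T/2$. The proof of Lemma \ref{lem6.1} is local, so $u(t,\cdot)$ is uniformly $C^{1-4/p}$ near the vertex as $t\uparrow0$. Since $u$ is bounded, this contradicts \eqref{eq2.1}.

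(iii) Necessity follows from (i). For sufficiency we use the following case of the main result of \cite{DZ}. If $\Omega$ is a bounded $C^1$ domain, $a$ satisfies Assumption A $(\delta)$, and $\lambda$ is sufficiently large, then for $f,g\in L_p((-\infty,0)\times\Omega)$ the conormal problem for
$$
u_t+\lambda u=D_i(a^{ij}D_ju+g_i)+f
$$
has a unique solution with $u,Du\in L_p$. Its norm is bounded by a constant times $\|f\|_{L_p}+\|g\|_{L_p}$.

We apply this to $e^{-\lambda t}f$ and $e^{-\lambda t}g$, extended by zero for $t<-1$. By uniqueness on $(-\infty,-1)$, the solution vanishes there. Since $p\ge2$, multiplying it by $e^{\lambda t}$ gives the energy solution of \eqref{eq1.1} with zero initial value. This proves \eqref{eq2.2}.
\end{proof}

\end{document}
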